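# Locally constrained plane quadrangulations realize every limit-computable random sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible scaling limits of uniform random plane quadrangulations subject to a local rule, that is, to a finite list of allowed neighborhoods. If distances in a map with $n$ faces are divided by $n^\alpha$, with $\alpha<1/2$ rational, the limits are exactly the limit-computable laws on Gromov–Hausdorff–Prokhorov limits of length spheres. For $\alpha>1/2$ they are exactly the limit-computable laws on real trees. The rule can be chosen so that the growth rate and the local statistics are arbitrarily close to those of unconstrained quadrangulations. In particular, at the Brownian scale $n^{1/4}$ a local model can converge to the round sphere, or be tight without converging, and convergence to the Brownian map is undecidable. The proof is based on *builders*, which are finite rewriting systems that assemble a sphere one face at a time.

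## 1 Introduction

Large random plane maps serve as discrete models of random surfaces. Much of their appeal comes from the expectation that the limiting surface depends very little on the microscopic definition of the model. This paper determines how far that expectation can fail.

A *plane map* is a finite connected graph embedded in the oriented sphere, up to deformation. Multiple edges are allowed. A map is *rooted* when an oriented edge is specified, and it is a *quadrangulation* when each face has degree $4$. Write $\mathbf Q_n$ for the set of rooted quadrangulations with $n$ faces, and $Q_n$ for a uniform element of this set. Tutte's formula gives $(\#\mathbf Q_n)^{1/n}\to12$.

Let $\mathbb M$ be the space of compact metric spaces carrying a Borel probability measure, up to isomorphism. It is Polish for the Gromov–Hausdorff–Prokhorov distance
$$d_{\rm GHP}(X,X')=\inf_{\mathcal C,\nu}\max\Big(\tfrac12\operatorname{dis}(\mathcal C),\,1-\nu(\mathcal C)\Big).\tag{1}$$
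Here $\mathcal C\subset X\times X'$ is a closed correspondence, $\operatorname{dis}(\mathcal C)$ is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in\mathcal C$, and $\nu$ is a coupling of the two measures [14, Section 6]. For a map $\mathbf m$ and $a>0$, let $a\mathbf m\in\mathbb M$ be its vertex set, with $a$ times the graph distance and the uniform measure.

Miermont [15] and Le Gall [10] proved that $(8n/9)^{-1/4}Q_n$ converges in law to the *Brownian map*; see [11] for the version with measures. The limit is a length space homeomorphic to the sphere [12]. It has since been obtained under many constraints, such as simplicity [1], prescribed face degrees [13] and non-separability [19]. Other limits arise from heavy-tailed faces [4], from weights on blocks [19], and, according to the preprint [17], from critical Fortuin–Kasteleyn weights. Each of these results treats a particular family. We ask instead for all the limits that a locally defined uniform model can have.

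For an oriented edge $e$ of a map $\mathbf q$, let $B_r(\mathbf q,e)$ be the submap formed by the edges having an endpoint within distance $r$ of the origin of $e$, rooted at $e$. A **local rule** $\mathcal R$ consists of an integer $r$ and a finite list of rooted maps. Let $\mathbf Q_n^{\mathcal R}$ be the set of $\mathbf q\in\mathbf Q_n$ such that $B_r(\mathbf q,e)$ is in the list for every $e$. Thus one bounds the degrees and forbids finitely many neighborhoods. No colors or weights are involved.

Let $Q_n^{\mathcal R}$ be uniform in $\mathbf Q_n^{\mathcal R}$. A law $P$ on $\mathbb M$ is **realizable with exponent $\alpha$** if there are a local rule $\mathcal R$ and an integer $g\ge1$ such that $\mathbf Q_n^{\mathcal R}\neq\emptyset$ for all large $n$, and
$$(n/g)^{-\alpha}Q_n^{\mathcal R}\longrightarrow P\quad\text{in law.}$$

There are only countably many rules, so some restriction on $P$ is unavoidable. Call $P$ **limit-computable** if an algorithm returns, on input $m$, a non-empty finite list of finite spaces with rational distances and masses, such that a uniform entry of the list converges in law to $P$ as $m\to\infty$. No rate of convergence is required.

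Finally, let $\mathbb S\subset\mathbb M$ be the closure of the set of length spaces homeomorphic to the $2$-sphere, and let $\mathbb T\subset\mathbb M$ be the set of real trees. In both cases the measure is arbitrary.

**Theorem 1.** *Let $\alpha\in(0,1)$ be rational and let $P$ be a law on $\mathbb M$.*

*(i) If $\alpha<1/2$, then $P$ is realizable with exponent $\alpha$ if and only if it is limit-computable and $P(\mathbb S)=1$.*

*(ii) If $\alpha>1/2$, then $P$ is realizable with exponent $\alpha$ if and only if it is limit-computable and $P(\mathbb T)=1$.*

*In both cases, given $\varepsilon>0$ and an integer $\rho$, the rule can be chosen so that for all large $n$,*
$$\#\mathbf Q_n^{\mathcal R}\ge(12-\varepsilon)^n,\qquad d_{\rm TV}\big(B_\rho(Q_n^{\mathcal R}),B_\rho(Q_n)\big)\le\varepsilon,\tag{2}$$
*where the neighborhoods are taken at the root and $d_{\rm TV}$ is the total variation distance between their laws.*

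Hence the distance exponent $1/4$, together with approximate knowledge of the entropy and of the local statistics, says essentially nothing about the limit. The following consequences illustrate this.

**Corollary 2.**

*(a) The round sphere with its normalized area is realizable with exponent $1/4$. The Brownian map is realizable with every rational exponent in $(0,1/2)$.*

*(b) For some $\mathcal R$ and $g$, the sequence $(n/g)^{-1/4}Q_n^{\mathcal R}$ is tight and has exactly two subsequential limit laws. One is the law of the Brownian map, and the two are mutually absolutely continuous.*

*(c) No algorithm decides, given $\mathcal R$, whether $n^{-1/4}Q_n^{\mathcal R}$ converges to a positive multiple of the Brownian map.*

In (b), both limits have every almost sure property of the Brownian map, including its topology, its dimension and the structure of its geodesics. Nevertheless the uniqueness established in [10, 15] fails.

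The rules we construct are hard constraints designed for the purpose. Our results do not contradict universality for generic models, and they do not identify the limit of any previously studied model.

The principle that computability may be the only obstruction for local rules comes from symbolic dynamics. It was established for entropies by Hochman and Meyerovitch [8], for slopes of tilings by Fernique and Sablik [5], and for limit measures of cellular automata by Hellouin de Menibus and Sablik [7], whose terminology we borrow. Part (b) is analogous to the non-convergence theorem of Chazottes and Hochman [3]. In those works the underlying space is given, whereas here the rule has to create it, as in the graph subshifts of [2]. Drawing a computation as a planar diagram is a classical device of group theory [6, 18].

The proof has two parts. We first show that the diagrams of a suitable rewriting system are characterized by a local rule. We then design a system that guesses a size $N$, selects a small map from a computed list, and assembles a magnified copy of it with exactly $N$ faces. The faces spent on computing form layers of thickness $N^{o(1)}$, which disappear in the limit.

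Section 2 reduces Theorem 1 and Corollary 2 to Propositions 5 and 6. The first is proved in Section 3, and the second in Sections 4 and 5.

**Notation conventions.** The vertex set and graph distance of a map $\mathbf m$ are $V(\mathbf m)$ and $d_{\mathbf m}$. The reverse of an oriented edge $e$ is $\bar e$. Logarithms are in base $2$. A quadrangulation with $n$ faces is bipartite, with $2n$ edges and $n+2$ vertices.

## 2 Preliminaries

### 2.1 Quadrangulations, spheres and trees

For an integer $\ell\ge1$, let $\mathcal K_\ell$ be the finite set of spaces $\ell^{-1}K$, where $K$ is a quadrangulation with at most $\ell^4$ faces. Define $\mathcal T_\ell$ in the same way from plane trees having between $1$ and $\ell^4$ edges.

**Lemma 3.** *As $\ell\to\infty$, one has $d_{\rm GHP}(X,\mathcal K_\ell)\to0$ for every $X\in\mathbb S$, and $d_{\rm GHP}(X,\mathcal T_\ell)\to0$ for every $X\in\mathbb T$.*

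**Proof.** Every length space homeomorphic to the sphere is a Gromov–Hausdorff limit of spheres glued from Euclidean polygons [16, Theorem 1.1]. For the first statement, we may therefore assume that $X$ is such a polyhedral sphere and that its measure has finite support.

Triangulate $X$ by Euclidean triangles of perimeter at most $\varepsilon$, with the atoms among the vertices. Add a shortest path between each pair of vertices. These paths cross the triangles along straight chords. We obtain a finite plane graph whose faces are convex polygons of perimeter at most $\varepsilon$, and in which the original vertices have the same distances as in $X$.

Replace an edge of length $t$ by a path of $2\lceil\ell t/2\rceil$ edges. Each face now has even degree $2h\le\varepsilon\ell+O(1)$. Fill it with $h$ concentric rings of $2h$ quadrangles, and join a central vertex to every second vertex of the innermost cycle. This creates no shortcut: a path that avoids the center projects to the boundary without getting longer, and a path through the center has length more than $2h$.

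The resulting quadrangulation has $O(\ell^2)$ faces. For large $\ell$, its rescaling by $\ell^{-1}$ is within Gromov–Hausdorff distance $O(\varepsilon)$ of $X$. At an atom of mass $\mu$, repeat $\lfloor\mu\ell^3\rfloor$ times the following operation: double an incident edge and put a pendant edge in the new digon. This preserves distances and gives asymptotically the required measure.

For the second statement, approximate $X$ by a tree with finitely many leaves and atoms, subdivide it, and attach $\lfloor\mu\ell^3\rfloor$ pendant edges at each atom of mass $\mu$. $\square$

**Lemma 4.** *Let $\mathbf q\in\mathbf Q_n$ and $a>0$. Then $d_{\rm GHP}(a\mathbf q,\mathbb S)=O(a)$, and geodesic triangles in $\mathbf q$ are $O(\sqrt n)$-thin, with universal constants.*

**Proof.** Gluing a hemisphere with equator of length $4$ in each face gives a length sphere and does not change distances between vertices. This proves the first claim.

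Suppose that a vertex $x$ on one side of a geodesic triangle is at distance more than $\delta\in\mathbb N$ from the other two sides. For $1\le r\le\delta$, let $x_-$ and $x_+$ be the two vertices of that side at distance $r$ from $x$. The rest of the triangle joins them, so they lie in one connected component $U$ of $\{y:d_{\mathbf q}(x,y)\ge r\}$.

The complement of $U$ is connected too, so the edges leaving $U$ form a simple cycle of the dual map. Their endpoints in $U$ are at distance exactly $r$ from $x$, and consecutive endpoints are at distance at most $2$. These endpoints include $x_-$ and $x_+$, which are at distance $2r$. Hence there are at least $r$ of them. Summing over $r$ gives $\delta(\delta+1)/2\le n+2$. $\square$

### 2.2 Builders and their diagrams

Consider a finite alphabet in which every letter either is a *head*, or *faces left*, or *faces right*. A **tile** is a pair $u\to v$ of non-empty words of total length $4$, each containing exactly one head. We require that in $u$ the other letters face the head: those before it face right, and those after it face left.

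Fix a finite set of tiles, an *initial word* and a different *final word*. Each of these two words consists of a head followed by three left-facing letters. A **run** is a finite sequence of tiles that can be applied successively, starting from the initial word regarded as a cyclic word. Applying $u\to v$ means replacing the factor $u$ around the head by $v$. A run is **complete** if it ends with the final word.

A run is drawn as follows. Start with one quadrangle, whose boundary is oriented with the quadrangle on its left and spells the initial word. At each stage we have a disc whose boundary, called the *front*, spells the current word. To apply $u\to v$, glue a new quadrangle outside the disc along $u$, and label its remaining sides by $v$.

For a complete run, close the sphere with a last quadrangle. The result is the **diagram** of the run, and its number of faces is the **size** of the run. Its first and last faces are called *initial* and *final*.

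We call these data a **builder** if the following conditions hold.

* **(B1)** Every word reached by a run has length at least $4$. If its head is the head of $u$ for some tile $u\to v$, then the letters in the positions that the other letters of $u$ would occupy face the head. The head of the final word occurs in no left-hand side $u$, and in no other word reached by a run.
* **(B2)** The degrees in the diagrams of complete runs are at most a specified integer $D$.

A corner is **transversal** if one of its two edges points toward its vertex and the other points away. In a diagram, each vertex has exactly two transversal corners: one in the face that puts it on the front, and one in the face that removes it. The initial and final faces have four transversal corners each, and all other faces have two.

Choosing a uniform transversal corner therefore couples a uniform vertex with an almost uniform face. Choosing a side of a uniform edge gives a uniform face. We record this as follows.

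> **(U)** In a diagram of size $N$, a uniform vertex, a uniform edge and a uniform face can be coupled so that, with probability $1-O(1/N)$, the vertex and the edge both lie on the face.

### 2.3 Plan of the proof

The first proposition says that local rules can enforce any builder.

**Proposition 5.** *From a builder and integers $p\ge1$, $s\ge2p$, one can compute a local rule $\mathcal R$ and an integer $g$ with the following properties. Let $N=\lfloor n/g\rfloor$. Then $\mathbf Q_n^{\mathcal R}$ is non-empty if and only if there is a complete run of size $N$. In that case, $Q_n^{\mathcal R}$ can be coupled with the diagram $\Delta$ of a uniform complete run of size $N$ so that*
$$d_{\rm GHP}(aQ_n^{\mathcal R},a\Delta)\le C(a+1/N)\qquad\text{for all }a>0,$$
*where $C$ does not depend on $n$ or $a$. If there are complete runs of all large sizes, then (2) holds provided that first $p$ and then $s$ are chosen large enough.*

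The second says that builders can imitate any algorithm.

**Proposition 6.** *Let $\alpha\in(0,1)$ be rational. Let $\mathcal A$ be an algorithm that returns, on input $m\ge1$, a positive integer $\ell_m$ and a non-empty finite list $\Lambda_m$ of rooted maps. Assume either that all these maps are trees with at least one edge, or that they are all quadrangulations and $\alpha<1/2$.*

*From $\mathcal A$ and $\alpha$ one can compute a builder with the following property. There is a non-decreasing sequence $m(N)$, taking all large integer values, such that for large $N$ the complete runs of size $N$ are in bijection with the entries of $\Lambda_{m(N)}$. The diagram $\Delta$ associated with an entry $K$ satisfies*
$$d_{\rm GHP}\big(N^{-\alpha}\Delta,\ \ell_{m(N)}^{-1}K\big)\le\frac{2}{\ell_{m(N)}}+o(1),\tag{3}$$
*uniformly in the entry, as $N\to\infty$.*

**Proof of Theorem 1.** Suppose that $P$ is realizable. For each large $n$, an algorithm can list the elements of $\mathbf Q_n^{\mathcal R}$ and divide their distances by $\lceil(n/g)^\alpha\rceil$. Thus $P$ is limit-computable. Lemma 4 gives $P(\mathbb S)=1$. If $\alpha>1/2$, it also shows that the limit is a $0$-hyperbolic geodesic space, that is, a real tree.

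Conversely, suppose that $P$ is limit-computable, that $P(\mathbb S)=1$ and that $\alpha<1/2$. Replace each entry of the $m$-th list by a nearest element of $\mathcal K_m$. This is effective, since for finite rational spaces (1) reduces to finitely many linear programs.

The functions $d_{\rm GHP}(\cdot,\mathcal K_m)$ are $1$-Lipschitz and tend to $0$ on $\mathbb S$ by Lemma 3. By the Skorokhod representation theorem, the modified lists still converge to $P$. They define an algorithm as in Proposition 6, with $\ell_m=m$. Applying Proposition 5 to the resulting builder gives the convergence, together with (2). Case (ii) is identical, with $\mathcal T_m$ in place of $\mathcal K_m$. $\square$

**Proof of Corollary 2.** The round sphere is limit-computable. So is the Brownian map, by the convergence of $Q_n$. This gives (a).

For (b), set $\ell_m=\lceil(8m/9)^{1/4}\rceil$. For even $m$, let $\Lambda_m=\mathbf Q_m$. For odd $m$, list each $K\in\mathbf Q_m$ with multiplicity
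$$\Big\lceil\frac{m}{1+\operatorname{diam}(K)/\ell_m}\Big\rceil.$$
The rescaled even lists converge to the Brownian map. The rescaled odd lists converge to the law whose density with respect to it is proportional to $1/(1+\operatorname{diam})$. This density is positive, and it is not constant because the diameter of the Brownian map is unbounded. Apply the two propositions. Both limits occur, since $m(N)$ takes all large values.

For (c), fix a Turing machine. Let $\mathcal A$ return $\mathbf Q_m$, with the same $\ell_m$, if the machine has not halted after $m$ steps. Otherwise, let it return the $m$-th approximation of the round sphere used in (a). The associated rule, with $p=1$ and $s=2$, is computable from the machine. Its limit is the Brownian map if the machine never halts, and the round sphere otherwise. $\square$

## 3 Enforcing diagrams by local rules

In this section we fix a builder and prove Proposition 5.

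### 3.1 Colored quadrangulations

Regard each tile, as well as the initial and final faces, as a model quadrangle with oriented and labeled sides. Color each edge of a diagram by the model and the side to which it corresponds in the face on its left, and by the same information for the face on its right. There are finitely many colors, and the colored diagram determines the run.

A cyclic sequence of oriented colored edges around a vertex is an **admissible star** if:

* it has at most $D$ edges;
* the two sides named by each color carry the same letter and agree with the orientation of the edge;
* any two consecutive edges describe the two sides of a corner of one model;
* exactly two corners are transversal.

In an admissible star, the incoming edges are consecutive, and so are the outgoing ones. Hence exactly one transversal corner lies to the right of its two edges. We call it the *closing corner*.

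**Lemma 7.** *A quadrangulation with oriented colored edges is the diagram of a complete run if and only if all its stars are admissible.*

**Proof.** We have seen that the condition is necessary. Suppose that it holds for $\mathbf q$. Then every face is a copy of a model.

Let $F$ be the number of faces, and let $c$ be the number of initial or final faces. Counting transversal corners by vertices and by faces gives
$$2(F+2)=2(F-c)+4c,$$
so $c=2$. A tile lies to the right of one head edge and to the left of one head edge. An initial face only lies to the left of one, and a final face only to the right of one. Counting head edges from both sides shows that there is exactly one initial face and one final face.

Let $f_0$ be the initial face. Given $f_i$, take the head edge having $f_i$ on its left, and let $f_{i+1}$ be the face on its right. Each face has at most one predecessor, and $f_0$ has none. So these faces are distinct, and the sequence stops at the final face $f_{T+1}$.

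We claim that for each $i\le T$, the tiles of $f_1,\ldots,f_i$ form a run, and that the disc of this run has a cellular map $\pi$ to $\mathbf q$ sending its faces to $f_0,\ldots,f_i$, side by side. This is clear for $i=0$. Assume it for some $i<T$, and let $u\to v$ be the tile of $f_{i+1}$. The head edge of the front is sent to the head edge of $u$.

Suppose that $u$ has a letter after its head. Let $e$ be the edge following the head on the front, and let $z$ be the origin of $\pi(e)$. By (B1), the letter of $e$ faces left. In the face to the right of $\pi(e)$, this letter therefore comes after the head, in a left-hand side or in the final word. So that face has a closing corner at $z$, with outgoing edge $\pi(e)$.

The face $f_{i+1}$ also has a closing corner at $z$. Since $z$ has only one closing corner, $\pi(e)$ is the side of $f_{i+1}$ that follows the head. The same argument applies to a second letter after the head and, symmetrically, to the letters before it. Thus the front contains $u$, and $\pi$ sends this factor to the corresponding sides of $f_{i+1}$. The claim follows for $i+1$.

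At time $T$, the front spells the final word by (B1). The same argument identifies its four edges with the sides of $f_{T+1}$. We obtain a map from a complete diagram to $\mathbf q$ that is injective on faces and respects all gluings. Its image is closed under adjacency of faces, so it is an isomorphism. $\square$

### 3.2 Erasing the colors

Cutting a rooted quadrangulation along its root edge produces a quadrangulated digon, which we call a *filling*. A filling can be substituted for an oriented edge of another quadrangulation, without changing the distances between existing vertices. Placing several fillings side by side, from left to right, gives a new filling. The pieces can be recovered from it if their numbers of faces are known.

There are two fillings with one face. Write $\mathbf 1$ for the one with a pendant edge at the origin, and $\mathbf 0$ for the one with a pendant edge at the target.

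Represent the colors by distinct words $\kappa\in\{\mathbf 0,\mathbf 1\}^w$, and put
$$g=1+2(w+2+sp).$$
A *codeword* for the color $\kappa$ is a filling of the form
$$\mathbf 1,\ \kappa_1,\ldots,\kappa_w,\ A_1,\ldots,A_s,\ \mathbf 1,\qquad A_1,\ldots,A_s\in\mathbf Q_p.$$
If $\kappa$ is a color of the head edge of an initial face, we allow this sequence to be followed by $t$ further copies of $\mathbf 1$, for any $0\le t<g$.

A codeword determines the orientation of its edge, because when read with the opposite orientation it begins with $\mathbf 0$. It then determines $t$, $\kappa$ and the $A_i$.

Let $\mathcal Q$ be the class of quadrangulations obtained from a diagram by substituting for each edge a codeword of its color.

**Lemma 8.** *The class $\mathcal Q$ is defined by a local rule, which can be computed from the builder, $p$ and $s$.*

**Proof.** Call a vertex *heavy* if its degree exceeds $2p$, and call a face *plain* if all its vertices are heavy.

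In a map of $\mathcal Q$, the heavy vertices are exactly those of the diagram. Indeed, these have degree more than $s\ge2p$, while a vertex interior to a codeword is interior to a single piece with at most $2p$ edges. Each face of a codeword has an interior vertex, since by planarity a face cannot have the boundary $x,y,x,y$. So the plain faces are exactly those of the diagram.

Consider the following conditions on a quadrangulation.

1. All degrees are at most $D(4g+1)$, and every vertex is within distance $p+1$ of a heavy vertex.
2. At each heavy vertex $x$, the corners of plain faces cut the incident edges into at least two bundles. The first and last edges of each bundle join $x$ to the same heavy vertex and enclose a codeword on the side of the bundle.
3. The orientations and colors of these codewords form an admissible star at $x$.

These conditions hold in $\mathcal Q$. They can be checked on neighborhoods of radius $p+2$, and only finitely many neighborhoods satisfy the degree bound. So they define a computable local rule.

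Conversely, suppose that they hold. Each digon in condition 2 is bordered on the outside by plain faces, so it is recognized as the same bundle, with the same orientation and color, from both endpoints. By connectedness, every non-heavy vertex lies inside one of these digons. Collapsing each digon to a colored edge gives a quadrangulation with admissible stars. By Lemma 7, it is a diagram. $\square$

**Proof of Proposition 5.** A diagram of size $N$ has $2N$ edges, exactly one of which is the initial head edge. The maps obtained from it have $gN+t$ faces. Hence $n$ determines $N=\lfloor n/g\rfloor$ and $t$.

Such a map determines the run and all the pieces $A_i$. It has no non-trivial automorphism, since the initial edge can be recognized. Each complete run of size $N$ therefore contributes exactly
$$4n\,(\#\mathbf Q_p)^{2Ns}\tag{4}$$
rooted maps. Under the uniform law, the run is uniform, the pieces are independent and uniform, and the root is a uniform oriented edge.

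Distances between vertices of $\Delta$ are preserved, and all other vertices are within distance $p+1$ of them. All edges of $\Delta$ but one receive the same number of new vertices. Together with (U) and (1), this gives the bound on $d_{\rm GHP}$.

By (4), the exponential growth rate is at least $(\#\mathbf Q_p)^{2s/g}$. This tends to $12$ when $s\to\infty$ and then $p\to\infty$, which gives the first part of (2).

For the second part, we use Krikun's theorem [9] that $B_\rho(Q_n)$ converges in law to a finite random map. As $n\to\infty$, the probability that the root $e$ is an interior edge of one of the pieces $A_i$ tends to $s(2p-1)/g$, which can be made close to $1$. On this event, the piece rerooted at $e$ is uniform in $\mathbf Q_p$, and its former root is uniform among the other edges. The probability that the former root belongs to the $\rho$-neighborhood of $e$ tends to $0$ as $p\to\infty$. When it does not, this neighborhood is the same in the piece and in the whole map. Thus the law of $B_\rho(Q_n^{\mathcal R})$ is close to that of $B_\rho(Q_p)$, and hence to that of $B_\rho(Q_n)$. $\square$

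## 4 Construction of the builder

We now begin the proof of Proposition 6.

### 4.1 Laps and operations

Think of a head as an ordinary letter together with a finite memory, and mark it with a hat. A *step* is a tile of the form $\hat a\,b\to a'\,\hat b'$. It replaces one vertex of the front by a new vertex at distance $2$ from it.

One letter of the cyclic word is marked as the origin. A *lap* starts with the head at the origin and ends when the head returns there. A lap consisting of steps performs one pass of a finite automaton over the word. It uses $L$ faces if the word has length $L$.

During a lap, the head may perform one of the following operations at marked positions, and then resume stepping. The *excess* of an operation is the number of faces in the lap minus the length of the word at the start of the lap.

**Opening.** At a letter $b$, apply $M$ times a tile of the form $\hat h\to a\,\hat h'\,c$. This builds a ladder and inserts two segments of $M$ letters before $b$. The head ends on the first letter of the second segment. The start of the first segment and the end of the second are both adjacent to the end of $b$. There are $M$ faces in the ladder and $M$ additional steps, so the excess is $2M$.

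**Zipping.** This is the inverse operation. The head steps through a segment of length $M$ to the first letter of the next segment, also of length $M$. It then applies $M$ times a tile of the form $a\,\hat h\,c\to\hat h'$. Both segments disappear. The start of the first and the end of the second now have a common neighbor. The $M$ faces replace $M$ steps, so the excess is $0$.

**Crossing.** Take a segment of odd length $M\ge3$ as the bottom of an $M\times M$ grid. Glue the cells row by row, alternately from left to right and from right to left.

The first cell of a row is glued on the head edge alone, and the other cells are glued on two edges. Within a row, the head is the vertical edge on which the next cell will be glued. After the last cell of a row, the head is the top edge of that cell. The ends of the rows are recognized by marks.

The segment is thus replaced by three segments: the left, top and right sides of the grid. The head skips $M-1$ steps along the bottom and makes $M$ additional steps along the right side. The excess is $M^2+1$.

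**Tripling and dividing.** In a tripling lap, each letter of a marked interval is replaced by three letters, using a tile $\hat b\to b\,b\,\hat b$. In a dividing lap, each group of three is replaced by one letter, using a tile $\hat b\,b\,b\to\hat b$. In both cases the memory of the head changes, so that a step comes next.

A **bubble of level $j\ge0$** starts from one marked letter and consists of $j$ consecutive tripling laps followed by $j$ dividing laps. It restores the word. Compared with $2j$ ordinary laps, it uses
$$c_j=2\sum_{i=0}^{j-1}(2\cdot3^i-1)=2(3^j-1-j)$$
additional faces. All faces built on the marked interval lie within distance $O(j)$ of the initial letter.

The numbers $c_j$ are even, $c_1=2$, and $2^j\le c_j<c_{j+1}\le6c_j$ for $j\ge1$. The greedy algorithm therefore gives the following fact.

> **(G)** Every even integer in $[0,N]$ is a sum of $5\lceil\log N\rceil$ numbers $c_j$, with $0\le j\le\log N$.

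The head cannot count to $M$ with its finite memory. The length of an opening and the odd number of rows in a crossing are therefore chosen freely, and will be checked afterwards. In a crossing, the head decides at the start of each rightward row whether that row is the last. Zipping is stopped by a mark.

We let all letters face left, with two exceptions: the first segment in a zipping, and the top letters of a rightward row that is not the last. These are written facing right. They are exactly the letters that the head later reads on its left, and they are all consumed before the operation ends. So the condition on directions in (B1) holds, including in runs where a length was chosen wrongly.

Every vertex on the front at the start of a lap is removed during that lap. Hence a vertex meets the faces of at most two laps. In one lap it meets at most six steps and four other faces. Including the initial and final faces, (B2) holds with $D=22$.

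### 4.2 The program

In its first lap, the builder performs an opening of arbitrary length at the last letter of the initial word. It obtains a word of some even length $\lambda$, called the *work tape*. In its second lap, it writes arbitrary symbols on this tape. Each of these laps uses $\lambda$ faces. All later segments are inserted before the last letter of the work tape.

The rest of the run is divided into **epochs** of exactly $\lambda$ laps. They are timed by a token that advances along the work tape by one letter per lap.

During an epoch, the builder can simulate a Turing machine on the work tape, at one step per lap. It can select a segment by moving a token by one segment per lap. It can also measure a segment of length $L$ in $O(\log L)$ passes, by repeatedly marking every second unmarked letter and reporting parities to the work tape.

If a check fails, or if a task exceeds the available time or space, the head becomes a letter to which no tile applies. Such a run cannot be completed.

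**The first epoch.** The builder checks that the tape holds the canonical binary encoding of a pair $(N,i)$, followed by blanks, and that
$$\lambda=2^{\lceil\sqrt{\log N}\,\rceil}.\tag{5}$$
It runs $\mathcal A$ on the inputs $1,2,\ldots$ for a total of $\lfloor\log N\rfloor$ steps. Let $m(N)$ be the last input completed. This sequence is non-decreasing and takes all large values.

The builder checks that $i$ is the index of an entry $K$ of $\Lambda_{m(N)}$, and sets
$$\ell=\ell_{m(N)},\qquad M=2\Big\lfloor\frac{N^\alpha}{2\ell}\Big\rfloor+1.$$
It also checks that $M\ge3$. We may assume that $\mathcal A$ writes $\ell_m$ in unary, so that $\ell$ and the number of edges of $K$ are at most $\log N$.

Let $o$ be the root vertex of $K$. The builder next computes a sequence of closed walks in $K$ based at $o$, beginning and ending with the empty walk. Each is obtained from the previous one by one of three moves:

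* *open*: insert a pair $e\bar e$;
* *cross*: replace an edge $e$ by the other three sides of the quadrangle on its right;
* *zip*: delete a pair $e\bar e$.

If $K$ is a tree, put $\tau=K$ and open its edges in order of distance from $o$.

If $K$ is a quadrangulation, choose a spanning tree $\tau$ and open an edge $e$ of $\tau$ leaving $o$. Cross the face on the right of $e$. Then cross the other faces one at a time, following the dual spanning tree formed by the edges outside $\tau$.

In both cases, this *growth phase* ends with a contour walk of $\tau$. In the *zipping phase*, remove the leaves of $\tau$ other than $o$, one at a time, until the walk is empty. All choices are made by a fixed deterministic procedure.

**The following epochs.** The builder keeps one segment of length $M$ for each edge of the current walk, in the same order.

It devotes one epoch to each move, and performs the corresponding opening, crossing or zipping in the last lap of that epoch. At the start of the next epoch, it checks that all segments have length $M$.

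Between the growth and zipping phases, it devotes $5\lceil\log N\rceil$ epochs to each vertex $x$ of $K$. In each of them, it builds one bubble on the first letter of a segment leaving $x$. The levels are specified in Section 4.3.

**The last epoch.** In its last lap, the builder zips the work tape down to four letters and erases them. It then makes $\eta\in\{0,1\}$ further steps, and ends with the final word. The final head is produced only at this point, so the remaining parts of (B1) hold.

### 4.3 Counting faces

Let $N_0$ be the size that the run would have if all bubble levels and $\eta$ were zero. Section 4.1 gives
$$N_0=2+2\lambda+\sum_{\text{epochs}}\lambda(\lambda+Mk)+2M\,\#\{\text{open moves}\}+(M^2+1)\,\#\{\text{cross moves}\},$$
where $k$ is the length of the walk at the start of the epoch.

This formula does not depend on how the computations are implemented, because every epoch has exactly $\lambda$ laps. The builder can therefore evaluate it during the first epoch.

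There are $O(\log^2N)$ epochs, and $\lambda=N^{o(1)}$. Hence $N_0\le N^{\alpha+o(1)}$ for trees, and $N_0\le N^{2\alpha+o(1)}$ for quadrangulations. Under the hypotheses of Proposition 6,
$$N_0=o(N).\tag{6}$$
The builder checks that $N_0\le N$ and writes
$$N-N_0=\eta+\sum_{x\in V(K)}R_x,\tag{7}$$
where $\eta\in\{0,1\}$ and the $R_x$ are non-negative even integers differing by at most $2$. Using (G), it chooses the levels of the bubbles at $x$ so that they contribute exactly $R_x$ additional faces. Every complete run with tape content $(N,i)$ then has size exactly $N$.

All the prescribed computations and checks take time and space bounded by a power of $\log N$. By (5), they fit into their epochs when $N$ is large.

The only free choices are $\lambda$, the content of the tape, the lengths of the openings and the numbers of rows. Given $(N,i)$, exactly one value of each passes the checks. So for large $N$, the complete runs of size $N$ are in bijection with the entries of $\Lambda_{m(N)}$.

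## 5 Geometry of the diagrams

It remains to prove (3). Fix a complete run with parameters $N,K,\ell,M$ and diagram $\Delta$. All estimates are uniform in the entry $K$. The total number of laps is $S=N^{o(1)}$.

Each segment represents an edge of $K$, so each of its two ends lies over a vertex of $K$. For $x\in V(K)$, let $J_x$ be the set of vertices of $\Delta$ that are, at some time, an end of a segment lying over $x$. We add to $J_o$ all vertices of the work tape.

**Lemma 9.** *There is $\delta=N^{o(1)}$ such that, for all $x,x'\in V(K)$, $y\in J_x$ and $y'\in J_{x'}$,*
$$M\,d_K(x,x')\le d_\Delta(y,y')\le M\,d_K(x,x')+\delta.$$

**Proof.** Let $K^M$ be obtained from $K$ by dividing every edge into $M$ edges and, in the case of a quadrangulation, every face into an $M\times M$ grid. Then
$$d_{K^M}(x,x')=M\,d_K(x,x').$$
Indeed, extend the function $M\,d_K(x,\cdot)$ linearly along edges and bilinearly inside faces. The extension changes by at most $1$ along every edge of $K^M$, which gives the non-trivial inequality.

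Define $\varphi:V(\Delta)\to V(K^M)$ as the run proceeds.

* The work tape is sent to $o$.
* The vertex created by a step has the same image as the vertex it replaces.
* The two segments of an opening are sent along $e$ and $\bar e$.
* The grid of a crossing is sent onto the grid of the crossed face.
* The interior vertices of a bubble have the same image as the start of its initial letter.

Zipping and dividing create no vertices. At every stage, including inside an opening or a zipping, consecutive vertices of the front have equal or adjacent images. Every edge of $\Delta$ lies on some front, so $\varphi$ is $1$-Lipschitz. Since $\varphi(J_x)=\{x\}$, the lower bound follows.

For the upper bound, call the positions at the ends of segments *joints*. The vertex occupying a joint moves by at most $2$ per lap, hence by at most $2S$ in total. Likewise, all vertices of the work tape are within distance $O(S+\lambda)$ of each other.

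An opening splits a joint into two joints at distance at most $2$, and a zipping merges two joints at distance at most $2$. No joint disappears during the growth phase. In the zipping phase, a vertex $x\neq o$ is removed only when it is a leaf, and by then all joints over $x$ have merged. All joints over $o$ eventually merge with the ends of the work tape.

There are $O(\log N)$ joints in all. Therefore
$$\operatorname{diam}J_x=O\big((S+\lambda)\log N\big)=N^{o(1)}.$$
Finally, every edge $xx'$ of $K$ is represented by a segment at some time. This segment is a path of length $M$ from $J_x$ to $J_{x'}$. Joining such paths along a geodesic of $K$, which has at most $\log N$ edges, gives the upper bound. $\square$

**End of the proof of Proposition 6.** Every vertex of $\Delta$ belongs to the work tape, a segment, a grid or a bubble. Increase $\delta$ by $O(\log N)$, so that the bubbles at $x$ lie within distance $\delta$ of $J_x$. Then
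$$\mathcal C=\{(y,x)\in V(\Delta)\times V(K):\ d_\Delta(y,J_x)\le2M+\delta\}$$
is a correspondence. By Lemma 9, for $(y,x),(y',x')\in\mathcal C$,
$$|d_\Delta(y,y')-M\,d_K(x,x')|\le4M+3\delta.$$
Since $|M-N^\alpha/\ell|\le1$ and $\operatorname{diam}K\le\log N$, the distortion of $\mathcal C$ between $N^{-\alpha}\Delta$ and $\ell^{-1}K$ is at most $4/\ell+o(1)$.

For each $x$, select $R_x$ faces in the bubbles at $x$. By (6) and (7), these disjoint sets contain all but $o(N)$ faces, and their sizes differ by at most $2$. A uniform face of $\Delta$ can thus be coupled with a uniform vertex $x$ of $K$ so that, with probability $1-o(1)$, the face lies in a bubble at $x$.

By (U), the uniform measures on $V(\Delta)$ and $V(K)$ then have a coupling $\nu$ with $\nu(\mathcal C)=1-o(1)$. Formula (1) gives (3). $\square$

## 6 Concluding remarks

**Positive temperature.** A single violation of our rule can corrupt the whole computation. The proof therefore says nothing about bounded finite-range interactions, for which every quadrangulation has positive weight. An analog of Theorem 1 for them would require builders that tolerate a positive density of errors, including errors in the geometry.

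**Matrix models.** Our rules inspect the whole star of a vertex, and Lemma 7 relies on the uniqueness of the closing corner. A multi-matrix model constrains only the colors around each face, so its configurations are stable under coverings branched at vertices. We do not know which limits are possible in that setting.

**The exponent $1/2$.** At $\alpha=1/2$, the grids use a non-negligible share of the faces and (6) fails. One then expects an additional restriction on the area of the limit. We have not treated this case.
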